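\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{How slowly an oscillating center in an open system can decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha and Gangopadhyay gave an averaging condition under which the amplitude of a Li\'enard-Levinson-Smith (LLS) oscillator without linear damping decays with exponent $\frac12$. We ask which exponents occur when the equation is a polynomial of degree $n$. First order averaging cannot predict an exponent below $1/(n-1)$. For odd $n$ we prove that every exponent $1/(2k)$ with $1\le k\le n(n+1)/2-3$ occurs, and that $n(n+1)/2-3$ small limit cycles can coexist. For $n\equiv3\pmod 4$, $n\ge7$, we construct oscillators with $k=(n-1)(3n-17)/4$. From $n=27$ on, this weak focus order exceeds the number of free coefficients of the equation, by a factor that tends to $\frac32$. The proofs perturb an exactly integrable center and use no numerical or symbolic computation.
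\end{abstract}
\maketitle

\section{Introduction}

Open chemical and biological systems often oscillate about a steady state \cite{EP,Gold}. Many two variable models of such oscillations reduce to one second order equation of Li\'enard-Levinson-Smith (LLS) type \cite{LS,GR}, which in the polynomial case is also called a Kukles system. When the linear damping vanishes, linear stability analysis cannot tell whether the oscillation persists. Saha and Gangopadhyay \cite{SG} studied this situation by Krylov-Bogoliubov (K-B) averaging and obtained a condition on the damping for the radius to fall as $t^{-1/2}$. Other exponents are known in special families \cite{CR}. Classical theory \cite{ALGM} shows that the exponent is always $1/(2k)$, where $k$ is the order of a weak focus, so slow decay is a question of high order.

For cubic Kukles systems the largest order is five when the cube of the velocity is absent \cite{CLl}, and the full family can have seven small limit cycles \cite{Sad}; see \cite{Muj} for an overview. In arbitrary degree, the lower bounds for Li\'enard equations in \cite{CLy} and those from low order averaging of Kukles systems in \cite{LM} are linear in the degree. Kukles systems with a single homogeneous nonlinearity are studied in \cite{GT}. For unrestricted planar systems of even degree $n$ the order $n^2-1$ is attained \cite{QY,LR}, and somewhat more in particular degrees \cite{LT}. Those systems have twice as many coefficients at their disposal and give no bound for the LLS class.

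Here we prove two results for LLS equations of degree $n$. For odd $n$, every order up to $n(n+1)/2-3$ occurs, which is within $n+1$ of the number of free coefficients. Moreover, in every degree there are stable weak foci of order at least $\frac34n^2-10n$, although there are only about $\frac12n^2$ coefficients. We know of no earlier result giving either bound.

Several tools are borrowed. Linearizing the focal values at a center is a standard method \cite{Chr}, and the use of homogeneity to make most of them vanish is familiar from \cite{QY,LR}. We also use the factorization of Laplace integrals with a separable phase \cite{AGV} and total positivity \cite{Kar}. The contribution is a family of LLS centers at which long runs of \emph{consecutive} focal values are proved independent, together with the limiting argument of section 5.

Section 2 states the problem, and section 3 introduces the centers and their response to perturbation. Section 4 obtains the consecutive exponents and section 5 the slower ones. Section 6 concludes, and the Appendix evaluates the coefficients needed in section 5.

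\section{Decay law of the LLS system: Description of the problem}

Take kinetic equations with one polynomial nonlinear rate $f$,
\begin{equation}
\dot X=a_0+a_1X+a_2Y+f(X,Y),\qquad \dot Y=b_0+b_1X+b_2Y+\lambda f(X,Y).
\label{kin}
\end{equation}
The rate of change of $Y-\lambda X$ is affine. If this combination and its rate are independent, they serve as new coordinates. Near a steady state with purely imaginary eigenvalues, after rescaling time, the deviation $\xi$ of the combination obeys
\begin{equation}
\ddot\xi+F(\xi,\dot\xi)\dot\xi+G(\xi)=0,\qquad F(0,0)=0,\quad G(\xi)=\xi+O(\xi^2).
\label{lls}
\end{equation}
Conversely, every equation \eqref{lls} is a system of the form \eqref{kin}. As in the Lotka-Volterra example and the cubic family of \cite{SG}, $G$ may contain even powers. We say that \eqref{lls} has degree $n$ if $F\dot\xi+G$ has total degree at most $n$. The number of free coefficients is then
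\[
C(n)=\tfrac12(n+1)(n+2)-3 .
\]

Put $x=\xi=r\cos\theta$ and $y=\dot\xi=-r\sin\theta$. Then $\dot\theta=1+O(r)$ and $dr/d\theta=O(r^2)$. The return map $\Pi(r)$ on the positive $x$ axis is analytic in $r$ and in the coefficients. Either $\Pi$ is the identity and the origin is a center, or the first nonzero term of $\Pi(r)-r$ has odd degree \cite{ALGM}. Let $v_k$ be the coefficient of $r^{2k+1}$ in $\Pi(r)$. If the first nonzero term is $v_kr^{2k+1}$, the origin is a weak focus of order $k$.

Suppose this $v_k$ is negative. Successive returns $r_\ell$ of a small solution tend to zero, and $r_{\ell+1}^{-2k}-r_\ell^{-2k}\to2k|v_k|$. The duration of a turn tends to $2\pi$, and $r/r_\ell\to1$ during the $\ell$th turn. Hence
\begin{equation}
r(t)\sim\left(\frac{k|v_k|\,t}{\pi}\right)^{-1/(2k)}\qquad(t\to\infty).
\label{decay}
\end{equation}

Let $A_{ij}$ be the coefficient of $x^iy^j$ in $\ddot\xi$. The exponent is $\frac12$ exactly when the classical quantity \cite{GH}
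\[
v_1=\frac\pi4\left[A_{21}+3A_{03}+A_{11}(A_{20}+A_{02})\right]
\]
is negative. First order K-B averaging misses the last product. For example, it predicts $\dot r=-r^3/8$ for $\ddot\xi+(\xi+\xi^2)(1+\dot\xi)=0$, which we shall see is a true center. Also, its amplitude equation has degree at most $n$, so it can only predict $k\le(n-1)/2$.

By Hilbert's basis theorem the orders possible in degree $n$ have a finite maximum $K(n)$. Our problem is to show how large $K(n)$ is and which smaller orders occur.

\section{Some exact centers and their generic features}

\subsection{Separable Oscillator}

Let $d$ and $e$ be odd positive integers with $d$ dividing $e$. Consider
\begin{equation}
\ddot\xi+g(\xi)\,p(\dot\xi)=P(\xi,\dot\xi),\qquad g(x)=x+x^{e+1},\quad p(y)=1+\beta y^d,
\label{sep}
\end{equation}
where $P$ is a small polynomial. The left side has degree $d+e+1$. Set
\[
H=U(x)+V(y),\qquad U(x)=\frac{x^2}{2}+\frac{x^{e+2}}{e+2},\qquad V(y)=\int_0^y\frac{u\,du}{p(u)} .
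\]
Then $\dot H=yP/p$, so the origin is a center when $P=0$. The motion is clockwise, and to first order in $P$ the change of $H$ in one cycle is
\begin{equation}
M_P(h)=\oint_{H=h}\frac Pp\,dx=\iint_{H\le h}\partial_y\!\left(\frac Pp\right)dx\,dy
=2\pi\sum_{k\ge0}\gamma_k(P)\frac{h^{k+1}}{(k+1)!}.
\label{mel}
\end{equation}
Only the small oval around the origin is meant. The last equality defines linear functionals $\gamma_k$, and we write $S[P]=\sum_k\gamma_k(P)s^k$.

For analytic germs $f$ and $W(x)=x^2/2+O(x^3)$, let $\langle f\rangle_W$ be the asymptotic power series, as $s\to0^+$, of
\[
(2\pi s)^{-1/2}\int_{-\delta}^{\delta}f(x)\exp(-W(x)/s)\,dx ,
\]
with $\delta>0$ small. It is computed by expanding $f\exp(-(W-x^2/2)/s)$ and replacing $x^j$ by $\mu_js^{j/2}$. Here $\mu_0=1$, $\mu_j=(j-1)!!$ for even $j$, and $\mu_j=0$ for odd $j$. Integration by parts gives
\begin{equation}
\langle fW'\rangle_W=s\langle f'\rangle_W .
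\label{parts}
\end{equation}

By \eqref{mel} and Watson's lemma, the integral of $\partial_y(P/p)\exp(-H/s)$ near the origin has the expansion $2\pi s\,S[P]$. For a monomial $P$ this integral is a product, so
\begin{equation}
S[x^iy^j]=I_iJ_j,\qquad I_i=\langle x^i\rangle_U,\qquad J_j=\langle(y^j/p)'\rangle_V .
\label{prod}
\end{equation}

\subsection{Graded Perturbations}

Call a polynomial \emph{graded} if each of its monomials has degree at least $2$ and congruent to $1$ modulo $d$. For $d=1$ this only excludes constant and linear terms.

Let $P$ be graded. Then the whole nonlinear part of \eqref{sep} is graded, and $r^d$ satisfies an analytic differential equation in $\theta$. Thus $\Pi(r)/r$ is a series in $r^d$. Since $d$ is odd, the first nonzero coefficient of $\Pi(r)-r$, if there is one, is among $v_d,v_{2d},\dots$.

Similarly, every power $s^k$ in \eqref{prod} has $2k=i+j-1+md$ with an integer $m\ge0$. So $\gamma_k(P)=0$ unless $k$ is a positive multiple of $d$.

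The first variation of $\Pi(r)$ at $P=0$ is $M_P(U(r))/g(r)$. Therefore the differential of $v_{jd}$ at $P=0$ is
\[
\frac{2\pi}{2^{jd+1}(jd+1)!}\,\gamma_{jd}+\text{a linear combination of }\gamma_d,\dots,\gamma_{(j-1)d}.
\]
If $\gamma_d,\dots,\gamma_{Nd}$ are independent, the map $P\mapsto(v_d,\dots,v_{Nd})$ is thus a submersion at $0$. It vanishes at $0$, so it takes every sufficiently small value. Prescribing $v_d=\dots=v_{(j-1)d}=0$ and $v_{jd}<0$ gives the following criterion.

\begin{lemma}\label{crit}
Let $\mathcal P$ be a finite dimensional space of graded polynomials which $(\gamma_d,\dots,\gamma_{Nd})$ maps onto $\mathbb R^N$. Then for each $j=1,\dots,N$ there are arbitrarily small $P\in\mathcal P$ for which \eqref{sep} has a stable weak focus of order exactly $jd$.
\end{lemma}

The functionals must be consecutive here. A focal value skipped at first order could reappear at second order in $P$.

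\subsection{Anharmonic Potential}

For integers $w,i\ge0$ of the same parity define
\begin{equation}
T(w,i)=s^{(w-i)/2}I_i=\sum_{m\ge0}\frac{(-1)^m\mu_{i+m(e+2)}}{m!\,(e+2)^m}\,s^{(w+me)/2}.
\label{T}
\end{equation}
We call $w$ the \emph{level}. From now on, an index $i$ at level $w$ always has the parity of $w$. Only terms with $m\equiv w\pmod2$ survive in \eqref{T}. So the powers of $s$ that occur are $k_w,k_w+e,k_w+2e,\dots$, where
\[
k_w=w/2\quad(w\text{ even}),\qquad k_w=(w+e)/2\quad(w\text{ odd}).
\]

Take $N$ indices $i_1<\dots<i_N$ at one level, and the first $N$ surviving values $m_1<\dots<m_N$. Up to nonzero row factors, the matrix of the corresponding coefficients has entries
\[
\mu_{i_b+m_a(e+2)}=\sqrt{2/\pi}\int_0^\infty u^{m_a(e+2)}u^{i_b}\exp(-u^2/2)\,du .
\]
By the composition formula \cite{Kar}, its determinant is a positive multiple of
\[
\int_{0<u_1<\dots<u_N}\det\big(u_l^{m_a(e+2)}\big)\det\big(u_l^{i_b}\big)\prod_l\exp(-u_l^2/2)\,du_l .
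\]
Both generalized Vandermonde determinants are positive on this region, so the integral is positive.

Next, \eqref{parts} with $f=x^{i-1}$ gives $I_i+I_{i+e}=(i-1)sI_{i-2}$. Multiplying by $s^{(w-i)/2}$, we get
\begin{equation}
T(w+e,i+e)=(i-1)T(w,i-2)-T(w,i)\qquad(i\ge1),
\label{raise}
\end{equation}
where the first term on the right is absent for $i=1$. We record these two facts.

\begin{lemma}\label{level}
\emph{(a)} Given $N$ series $T(w,i)$ with the same level and distinct indices, their linear combinations take arbitrary coefficients at the powers $k_w,\dots,k_w+(N-1)e$.

\emph{(b)} A linear space containing $T(w,i)$ for all $i\le b$ contains $T(w+e,i)$ for all $i$ with $e<i\le b+e$.
\end{lemma}

\section{Decay exponents for systems of odd degree}

Let $n\ge3$ be odd, and take $d=1$, $\beta=1$, $e=n-2$. Then \eqref{sep} is
\begin{equation}
\ddot\xi+(\xi+\xi^{n-1})(1+\dot\xi)=P(\xi,\dot\xi),
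\label{odd}
\end{equation}
and we allow any $P$ of degree at most $n$.

Put $B_j=\langle p^j\rangle_V$ and $B=B_{-2}=1+O(s)$. Since $V'=1-1/p$, formula \eqref{parts} with $f=p^{j+1}$ gives $B_{j+1}=(1+(j+1)s)B_j$. Also $S[x^ip^j]=(j-1)I_iB_{j-2}$. Hence
\begin{gather*}
S[x^i]=-BI_i,\qquad S[x^ip]=0,\\
S[x^ip^j]=(j-1)\,BI_i\prod_{l=-1}^{j-2}(1+ls)\qquad(j\ge2).
\end{gather*}
The last product has degree exactly $j-1$ in $s$. So the image of $S$ contains $Bs^lI_i$ whenever $i,l\ge0$ and $i+l\le n-1$. Equivalently, it contains $B\mathcal T$, where
\[
\mathcal T=\operatorname{span}\{T(w,i):\ i\le\min(w,\,2e+2-w)\}.
\]

Fix $c\in\{2,\dots,e+1\}$. The space $\mathcal T$ contains $T(c,i)$ for all $i\le c$. At level $c+e$ it contains the indices $i\le e+2-c$ by definition, and the indices $e<i\le c+e$ by Lemma \ref{level}(b). These two ranges are disjoint. There are two cases.
\begin{itemize}
\item For odd $c$ the ranges contain $\frac{e+4-c}{2}+\frac{c+1}{2}=\frac{e+5}{2}$ indices. The first power at level $c+e$ is $(c+e)/2$.
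\item For even $c$ they contain $\frac{e+3-c}{2}+\frac c2=\frac{e+3}{2}$ indices, and the first power is $c/2+e$. We add the series $T(c,0)=s^{c/2}+\cdots$, whose later powers are $c/2+e,\,c/2+2e,\dots$.
\end{itemize}
In either case Lemma \ref{level}(a) lets us prescribe the first $(e+5)/2$ coefficients along a progression of step $e$. The progression starts at $(c+e)/2$ for odd $c$ and at $c/2$ for even $c$, and the series used contain no powers outside it.

As $c$ varies, the starting points run through $1,\dots,e$ exactly once. Thus $\mathcal T$ contains series with zero constant term and arbitrary coefficients of $s,\dots,s^N$, where
\[
N=\frac{e(e+5)}{2}=\frac{n(n+1)}{2}-3 .
\]
The same holds for $B\mathcal T$, since multiplication by $B$ is triangular with unit diagonal.

It remains to remove the constant and linear terms of $P$. Subtracting multiples of $1+y$ and $x(1+y)$ removes the monomials $1$ and $x$ without changing $S[P]$. The coefficient of $y$ then equals $\gamma_0(P)$, which is zero for the series we use. So Lemma \ref{crit} applies with $d=1$ and this $N$.

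The same submersion produces limit cycles. Start from a focus of order $N$. Make $v_{N-1},\dots,v_1$, and finally the linear damping, nonzero one at a time, each time reversing the stability of the origin. If each step is small enough, it creates a new sign change of $\Pi(r)-r$ and preserves the earlier ones. We have proved the first result.

\begin{theorem}\label{A}
Let $n\ge3$ be odd and $N=n(n+1)/2-3$. For every $k=1,\dots,N$ there is an LLS equation \eqref{lls} of degree $n$ whose small nonzero solutions obey $r(t)\sim \mathrm{const}\cdot t^{-1/(2k)}$. If linear damping is allowed, there are LLS equations of degree $n$ with at least $N$ limit cycles in an arbitrarily small neighborhood of the origin.
\end{theorem}

For even $n\ge4$ the theorem applies with $n-1$ in place of $n$.

\section{Source of Slower Power Law Decay}

The construction above spends one coefficient on each focal value, so it cannot pass $C(n)$. We now take $e=d\ge3$, so that only every $d$th focal value has to be cancelled:
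\begin{equation}
\ddot\xi+(\xi+\xi^{d+1})(1+\beta\dot\xi^{\,d})=P(\xi,\dot\xi),\qquad n=2d+1 .
\label{slow}
\end{equation}
Let $\mathcal P$ be spanned by the $3d+4$ monomials of degrees $d+1$ and $2d+1$.

At $\beta=0$ many of these directions are lost, since $S[P]=0$ for every $P$ even in $y$. We recover them by rescaling before letting $\beta$ tend to zero. Let $\Lambda$ be the linear space of all coefficientwise limits of $S[P_\beta]$ as $\beta\to0$, where $P_\beta\in\mathcal P$ is defined for $\beta\ne0$ and may be unbounded.

Put $L_b=\langle y^b/p^2\rangle_V$. Direct differentiation and \eqref{parts} give, respectively,
\begin{equation}
J_j=jL_{j-1}+(j-d)\beta L_{j+d-1},\qquad sJ_j=L_{j+1}.
\label{JL}
\end{equation}
Fix $0\le i\le d$ and write $a=d-i$. Using $\langle x^{i+1}g\rangle_U=(i+1)sI_i$, we find
\begin{align*}
S[x^{i+1}g(x)\,y^{a-1}]&=(i+1)I_iL_a\qquad(a\ge1),\\
S[x^iy^{a+1}]&=I_i\left[(a+1)L_a+(a+1-d)\beta L_{a+d}\right],\\
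S[x^iy^{a+d+1}]&=I_i\left[(a+d+1)L_{a+d}+(a+1)\beta L_{a+2d}\right].
\end{align*}
All three perturbations lie in $\mathcal P$. So if $\beta\neq0$ and $a\notin\{0,d-1\}$, the image $S[\mathcal P]$ contains $\beta^lI_iL_{a+ld}$ for $l=0,1,2$.

The Appendix shows that
\begin{equation}
\beta^lI_iL_{a+ld}=\sum_{m\equiv a\ (\mathrm{mod}\ 2)}\mu_{a+md}\,E_{ml}(a)\,\beta^m\,T\big((m+1)d,\,i\big),
\label{exp}
\end{equation}
where the numbers $E_{ml}(a)$ do not depend on $\beta$. Each power of $s$ receives only finitely many terms of this sum.

Regard $m$ as a row index and $l=0,1,2$ as a column index. Suppose the first $\nu$ rows of $E$ are independent, and let $m$ label one of them. Then some combination of the three series \eqref{exp}, with constant coefficients, equals $\beta^mT((m+1)d,i)$ plus terms with higher powers of $\beta$. Dividing by $\beta^m$ shows that $T((m+1)d,i)\in\Lambda$.

The Appendix establishes the following.
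\begin{enumerate}
\item[(i)] For odd $a$, the rows $m=1,3$ are independent. The rows $m=1,3,5$ are independent except for at most six values of $a$.
\item[(ii)] For even $a$, the rows $m=0,2,4$ are independent.
\item[(iii)] For $a\in\{0,d-1\}$, the two monomials $x^iy^{a+1}$ and $x^iy^{a+d+1}$ alone give $T(d,i),\,T(3d,i)\in\Lambda$.
\end{enumerate}
Consequently, among the indices $i\le d$, the space $\Lambda$ contains
\begin{itemize}
\item all $T(qd,i)$ for $q=1,2,3,4$;
\item all $T(5d,i)$ except possibly those with $i=1$ and $i=d$;
\item all $T(6d,i)$ with at most six exceptions.
\end{itemize}

We now raise the level. Applying Lemma \ref{level}(b) successively shows that $\Lambda$ contains $T(qd,i)$ for all $i\le qd$ when $q\le4$. One more application gives $T(5d,i)$ for all $i\le5d$, except possibly $i=1$ and $i=d$. Then \eqref{raise} gives $T(6d,i+d)$ for every odd $i\le5d$ outside $\{1,3,d,d+2\}$.

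There are $3d+1$ even indices from $0$ to $6d$, and at most $4+6$ of them are missing. So $\Lambda$ contains at least $3d-9$ series of level $6d$. Their powers are $3d,4d,\dots$, and by Lemma \ref{level}(a) we can prescribe the first $3d-9$ of these coefficients. The space also contains
\[
T(2d,0)=s^d+\cdots,\qquad T(4d,0)=s^{2d}+\cdots .
\]

Hence there are $N=3d-7$ series in $\Lambda$ whose coefficients at $s^d,s^{2d},\dots,s^{Nd}$ form an invertible matrix. Each series is a limit of series $S[P_\beta]$. By continuity of the determinant, $(\gamma_d,\dots,\gamma_{Nd})$ maps $\mathcal P$ onto $\mathbb R^N$ for every sufficiently small $\beta\ne0$. Fixing such a $\beta$ and applying Lemma \ref{crit} gives the main result.

\begin{theorem}\label{B}
Let $d\ge3$ be odd and $n=2d+1$. For every $j=1,\dots,3d-7$ there is an LLS equation \eqref{lls} of degree $n$ with a stable weak focus of order $jd$. Its nonlinear terms have degrees $d+1$ and $2d+1$ only, and its small nonzero solutions obey $r(t)\sim\mathrm{const}\cdot t^{-1/(2jd)}$. In particular,
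\[
K(n)\ge\tfrac14(n-1)(3n-17)\qquad(n\equiv3\ \mathrm{mod}\ 4,\ n\ge7).
\]
\end{theorem}

For any $n\ge7$ we may use the largest admissible degree not exceeding $n$, which is at least $n-3$. This gives $K(n)\ge\frac34n^2-10n$. Since $C(2d+1)=2d^2+5d$, the order $d(3d-7)$ exceeds the number of coefficients as soon as $d\ge13$. Table \ref{tab} compares the formulas.

\begin{table}[ht]
\centering
\begin{tabular}{rrrrr}
\hline
$n$ & First order K-B & Theorem \ref{A} & Theorem \ref{B} & $C(n)$\\
\hline
7 & 3 & 25 & 6 & 33\\
11 & 5 & 63 & 40 & 75\\
23 & 11 & 273 & 286 & 297\\
27 & 13 & 375 & 416 & 403\\
103 & 51 & 5353 & 7446 & 5457\\
\hline
\end{tabular}
\caption{The largest $k$ in the decay law $t^{-1/(2k)}$ given by each method, and the number of free coefficients.}
\label{tab}
\end{table}

The proof also identifies the source of the slow decay. At $\beta=0$, the series $T(6d,i)$ is proportional to $S[x^iy^{6d+1-i}]$. A weak velocity factor $1+\beta\dot\xi^{\,d}$ therefore lets perturbations of degree at most $2d+1$ imitate nearly all dissipative perturbations of degree $6d+1$ of the conservative oscillator.

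\section{Conclusions}

We have replaced the averaged amplitude equation by the exact return map near a separable center. This gives rigorous decay laws for LLS oscillators of arbitrary degree, with the following consequences.
\begin{enumerate}
\item The exponent $\frac12$ is the first member of a long sequence. In odd degree $n$, all of $\frac12,\frac14,\dots,\frac1{n^2+n-6}$ occur. The number of small limit cycles obtained is asymptotic to the number of coefficients.
\item Counting coefficients does not bound the slowness of decay, since $\liminf K(n)/C(n)\ge\frac32$. To certify a center in large degree, one must therefore check more of the initial focal values than there are parameters.
\item These are lower bounds. The oscillators come from the implicit function theorem and are not given in closed form. In low degrees special computations can do better, as they do for $n=3$ \cite{CLl,Sad}. The true growth of $K(n)$ remains open.
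\end{enumerate}

\section{Appendix}

\noindent\textbf{Expansion of the velocity factor}: Put $z=\beta y^d$. Then $V=\frac12y^2\kappa(z)$, where
\[
\kappa(z)=\sum_{l\ge0}\frac{2(-z)^l}{ld+2}=1-\frac{2z}{d+2}+\frac{z^2}{d+1}-\frac{2z^3}{3d+2}+\cdots .
\]
In the variable $\eta=y\kappa^{1/2}$ we have $V=\eta^2/2$. The coefficient of $\eta^j$ in $f\,dy/d\eta$ is the residue of $f\,dy/\eta^{j+1}$. Writing $[y^j]$ for coefficient extraction, we get
\[
\langle f\rangle_V=\sum_j\mu_j\,s^{j/2}\,[y^j]\big(f\kappa^{-(j+1)/2}\big).
\]
Define $c_\nu(\sigma)=[z^\nu]\,(1+z)^{-2}\kappa(z)^{-\sigma}$, with $c_\nu=0$ for $\nu<0$. The choice $f=y^bz^l(1+z)^{-2}$ gives
\begin{equation}
\beta^lL_{b+ld}=\sum_{m\ge0}\mu_{b+md}\;c_{m-l}\!\left(\tfrac{b+md+1}{2}\right)\beta^ms^{(b+md)/2}.
\label{L}
\end{equation}
Since $a+i=d$, we have $s^{(a+md)/2}I_i=T((m+1)d,i)$. Taking $b=a$ proves \eqref{exp}, with
\[
E_{ml}(a)=c_{m-l}(\sigma_m),\qquad\sigma_m=\tfrac12(a+md+1).
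\]
Note that $c_0=1$ and $c_1(\sigma)=2\sigma/(d+2)-2$.

\medskip
\noindent\textbf{Proof of (i)}: The minor in rows $m=1,3$ and columns $l=1,2$ equals
\[
c_1(\sigma_3)=\frac{a+d-3}{d+2}>0 .
\]
For fixed $d$, each $c_\nu(\sigma_m)$ is a polynomial in $a$ with leading term $(a/(d+2))^\nu/\nu!$. The determinant of the rows $m=1,3,5$ is therefore a polynomial in $a$ with leading term
\[
\left(\frac a{d+2}\right)^6\det\begin{pmatrix}1&1&0\\ 1/6&1/2&1\\ 1/120&1/24&1/6\end{pmatrix}=\frac1{45}\left(\frac a{d+2}\right)^6 .
\]
It has at most six zeros.

\medskip
\noindent\textbf{Proof of (ii)}: The row $m=0$ is $(1,0,0)$, so the determinant is
\[
D=c_1(\sigma_2)c_2(\sigma_4)-c_3(\sigma_4).
\]
Let $R$ be the ring of rationals whose denominators divide a power of $2(d+1)(d+2)$. The binomial coefficients $\binom{-\sigma_m}{\nu}$ lie in $\mathbb Z[\frac12]$, and the coefficients of $z$ and $z^2$ in $\kappa$ lie in $R$. The coefficient of $z^3$ in $\kappa$ enters $D$ only through $c_3(\sigma_4)$, where it is multiplied by $-\sigma_4$. Thus
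\[
D+\frac{a+4d+1}{3d+2}\in R .
\]
As $d$ is odd, $3d+2$ is coprime to $2(d+1)(d+2)$. So $D=0$ would force $3d+2$ to divide $a+4d+1$. This is impossible, because $3d+2<a+4d+1<2(3d+2)$ for $d\ge3$ and $0\le a\le d$.

\medskip
\noindent\textbf{Proof of (iii)}: Here $a$ is even. For $l=0,1$, formulas \eqref{JL} and \eqref{L} with $b=a+2$ give
\[
\beta^lS[x^iy^{a+1+ld}]=\sum_{m\ \mathrm{even}}\mu_{a+2+md}\,c_{m-l}(\sigma_m+1)\,\beta^m\,T\big((m+1)d,\,i\big).
\]
For $l=0$ the sum starts at $m=0$ with coefficient $\mu_{a+2}>0$. For $l=1$ it starts at $m=2$, where $c_1(\sigma_2+1)=(a-1)/(d+2)\neq0$. Dividing by the leading coefficients and letting $\beta\to0$ gives $T(d,i),\,T(3d,i)\in\Lambda$.

\end{document}
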